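\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ext}{\mbox{$\bigwedge$}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\tors}{\operatorname{CH}^2(BT)_{\operatorname{tors}}}
\renewcommand{\phi}{\varphi}

\title[Torsion in the Chow groups of classifying spaces of tori]{The smallest algebraic tori with torsion in the second equivariant Chow group}
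\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the least dimension of an algebraic torus $T$ with $\tors\neq 0$ is $6$, and that it is attained over $\Q$. A finite group is the splitting group of a torus with $\tors\neq0$ if and only if its $2$-Sylow subgroups are neither cyclic nor dihedral. Such tori exist over a finitely generated field if and only if it is infinite and of characteristic not $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an algebraic torus over a field $F$. B.~Totaro \cite{totaro} defined $\on{CH}^i(BT)$ as $\on{CH}^i(U/T)$, where $U$ is an open subscheme of a representation of $T$, with complement of codimension greater than $i$, such that $U\to U/T$ is a $T$-torsor. These groups have no torsion if $T$ is split or if $i\leq 1$, so the first interesting case is $i=2$.

S.~Blinstein and A.~Merkurjev \cite{bm} encountered the torsion subgroup $\tors$ in their computation of the degree $3$ cohomological invariants of $T$. They proved that it is a finite group killed by $2$, and asked whether it always vanishes \cite[Question 4.9]{bm}. Merkurjev \cite{merk} proved that it does in several cases, notably when $\on{char}F=2$, and when the $2$-Sylow subgroups of the splitting group of $T$ are cyclic or Klein four-groups. F.~Scavia \cite{scavia} then found a counterexample. Its dimension is about $4000$, its splitting group $G$ has order $64$, and its base field is $\Q(V)^G$ for a faithful representation $V$ of $G$. In codimension $3$, F.~Sala \cite{sala} found torsion for a $4$-dimensional torus with splitting group $Q_8$; see also \cite{dl}. These results leave open the following question.

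\begin{question}\label{question}
For which dimensions, splitting groups and base fields can $\tors$ be non-zero?
\end{question}

We answer Question~\ref{question} for dimensions, for splitting groups, and for finitely generated base fields. Throughout, the Klein four-group counts as dihedral.

\begin{thm}\label{thm-dim}
\begin{enumerate}[label=(\alph*)]
\item There is a $6$-dimensional torus $T$ over $\Q$, split by $\Q(\sqrt{-3},\sqrt{-7},\sqrt{-11})$, such that $\tors\neq 0$.
\item If $T$ is a torus of dimension at most $5$ over any field, then $\tors=0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-group}
Let $G$ be a finite group. A torus $T$ with splitting group $G$ and $\tors\neq0$ exists over some field if and only if the $2$-Sylow subgroups of $G$ are neither cyclic nor dihedral.
\end{thm}

\begin{thm}\label{thm-field}
Let $F$ be finitely generated over its prime field. An $F$-torus $T$ with $\tors\neq0$ exists if and only if $F$ is infinite and $\on{char}F\neq2$.
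\end{thm}

Thus the torus of Theorem~\ref{thm-dim}(a) has both the least possible dimension and a splitting group of the least possible order. Its character lattice is the weight lattice of type $D_6$.

Section~\ref{sec2} recalls two descriptions of $\tors$, one by a pairing in Galois cohomology and one by Merkurjev's group $\Phi(G,L)$. With the first we prove Theorem~\ref{thm-dim}(a) in Section~\ref{sec3} and Theorem~\ref{thm-field} in Section~\ref{sec4}. In Section~\ref{sec5} we relate $\Phi(G,L)$ to the equivariant cohomology of a compact torus. This is used to treat the quaternion group in Section~\ref{sec6}, to prove Theorem~\ref{thm-group} in Section~\ref{sec7}, and to prove Theorem~\ref{thm-dim}(b) in Section~\ref{sec8}.

\section{Two reformulations of Question 1.1}\label{sec2}

Let $\hat T$ be the character lattice of $T$, and let $T^\circ=\hat T\otimes\Gm$ be the dual torus. For each field extension $K/F$, the cup product gives a pairing
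\[H^1(F,T^\circ)\times H^1(K,T)\to H^3(K,\Q/\Z(2));\]
see \cite[(4-5)]{bm}. Let $\mathcal K(T)\subseteq H^1(F,T^\circ)$ consist of the classes that pair trivially with $H^1(K,T)$ for all $K$.

\begin{thm}[{\cite[Theorem B]{bm}}]\label{bm-thm}
We have $\tors\simeq\mathcal K(T)$.
\end{thm}

A class $\omega\in H^1(F,\hat T)$ gives a class $\omega\cup(-1)\in H^1(F,T^\circ)$, as well as Brauer classes $\omega\cup b\in\on{Br}(K)$ for $b\in H^1(K,T)$.

\begin{lemma}\label{formal}
\begin{enumerate}[label=(\alph*)]
\item If $(-1)\cup(\omega\cup b)=0$ for all $K/F$ and all $b\in H^1(K,T)$, then $\omega\cup(-1)\in\mathcal K(T)$.
\item If $F'/F$ is finite and separable and $T'$ is an $F'$-torus, then $\mathcal K(T')$ embeds in $\mathcal K(R_{F'/F}T')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the associativity and graded commutativity of the cup product. For (b), Shapiro's lemma identifies the pairing for $R_{F'/F}T'$ over $K$ with the pairing for $T'$ over $K\otimes_FF'$, followed by corestriction to $K$.
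\end{proof}

Let $G$ be a finite group and $L$ a $G$-lattice. Choose a coflasque resolution
\begin{equation}\label{cofl}0\to Q\to P\to L\to0,\end{equation}
so that $P$ is a permutation lattice and $H^1(H,Q)=0$ for all subgroups $H$; see \cite[Lemme 3]{cts}. The condition on $Q$ means that all the maps $P^H\to L^H$ are onto. Let $\Gamma^2(Q)$ be the quotient of $Q\otimes Q$ by the elements $x\otimes y+y\otimes x$. There is an exact sequence
\[0\to Q/2\to\Gamma^2(Q)\to\ext^2(Q)\to0,\]
whose first map is $x\mapsto x\otimes x$. The group $\Phi(G,L)$ is the image of the connecting map $\alpha_Q:H^1(G,\ext^2(Q))\to H^2(G,Q/2)$. It does not depend on the choice of \eqref{cofl}. The next result is due to Merkurjev \cite[Corollary 5.2, Proposition 5.6]{merk}; we use the formulation of \cite[Theorem 2.3]{scavia}.

\begin{thm}\label{merk-thm}
Let $E$ be the minimal splitting field of $T$, and $G=\on{Gal}(E/F)$.
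\begin{enumerate}[label=(\alph*)]
\item There is a surjection $\Phi(G,\hat T)\to\tors$.
\item If $E=\Q(V)$ and $F=\Q(V)^G$ for a faithful rational representation $V$ of $G$, then these two groups are isomorphic.
\end{enumerate}
\end{thm}

\section{The example}\label{sec3}

Assume that $\on{char}F\neq2$. Let $E=F(\sqrt{d_1},\sqrt{d_2},\sqrt d)$ have degree $8$ over $F$, and set $E_0=F(\sqrt{d_1},\sqrt{d_2})$ and $G=\on{Gal}(E/F)$. Writing $R^1$ for norm one tori, define
\[T_i=R^1_{F(\sqrt{d_i})/F}\Gm\quad(i=1,2),\qquad T_3=R_{E_0/F}(R^1_{E/E_0}\Gm),\qquad S=T_1\times T_2\times T_3.\]
The group $G$ acts on $\hat S=\Z\oplus\Z\oplus\Z^4$ by signed permutations. On $\Z^4$ it acts by the regular representation of $\on{Gal}(E_0/F)$, twisted by the character of $\sqrt d$. Let $T$ be the double cover of $S$ with
\[\hat T=\Z^6+\Z\cdot\tfrac12(1,1,1,1,1,1).\]
Let $s_i$ be the sum of the basis vectors of $\hat T_i$, and let $\omega_i\in H^1(F,\hat T)$ be the class of the cocycle $g\mapsto(gs_i-s_i)/2$. Since $(s_1+s_2+s_3)/2\in\hat T$, we have
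\begin{equation}\label{omega}\omega_1+\omega_2+\omega_3=0.\end{equation}

\begin{prop}\label{six}
The class $\omega_3\cup(-1)$ belongs to $\mathcal K(T)$. It is zero if and only if some $\lambda\in F^\times$ is a norm from both $F(\sqrt{d_1})$ and $F(\sqrt{d_2})$ and satisfies $-\lambda\in N_{E/E_0}(E^\times)$.
\end{prop}

\begin{proof}
Let $b\in H^1(K,T)$. Its image in $H^1(K,S)$ is represented, modulo norms, by $b_1,b_2\in K^\times$ and $\mu\in(K\otimes E_0)^\times$. Let $n\in K^\times$ be the norm of $\mu$. The character $s_3$ defines the norm map $T_3\to R^1_{F(\sqrt d)/F}\Gm$, which sends the class of $\mu$ to that of $n$. Hence the $\omega_i\cup b$ are the classes of the quaternion algebras $(d_1,b_1)$, $(d_2,b_2)$ and $(d,n)$. By \eqref{omega},
\[(d,n)=(d_1,b_1)+(d_2,b_2).\]
For $i=1,2$, the element $n$ is a norm from $K\otimes F(\sqrt{d_i})$, so $(d_i,n)=0$. Therefore, in $H^3(K,\Z/2)$,
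\[(d,n,-1)=(d,n,n)=(d_1,b_1,n)+(d_2,b_2,n)=0.\]
Lemma~\ref{formal}(a) now gives the first assertion.

The standard basis identifies $S^\circ$ with $S$, and $T^\circ=S/\mu_2$ for the diagonal $\mu_2$. The class $\omega_3\cup(-1)$ is the image of
\[(1,1,-1)\in H^1(F,S)=F^\times/N(F(\sqrt{d_1})^\times)\times F^\times/N(F(\sqrt{d_2})^\times)\times E_0^\times/N(E^\times).\]
The kernel of $H^1(F,S)\to H^1(F,T^\circ)$ is the image of $H^1(F,\mu_2)$, which consists of the classes $(\lambda,\lambda,\lambda)$ with $\lambda\in F^\times$. This gives the second assertion.
\end{proof}

For an abelian extension of a global field $k$ with group $G$, we write $G_v$ for the decomposition group at a place $v$, and $\on{rec}_v:k_v^\times\to G_v$ for the local reciprocity map.

\begin{proof}[Proof of Theorem~\ref{thm-dim}(a)]
Take $F=\Q$, $d_1=21$, $d_2=33$ and $d=-3$. Then $E=\Q(\sqrt{-3},\sqrt{-7},\sqrt{-11})$, and $E_0$ is the fixed field of the complex conjugation $c$. Suppose that $\lambda$ is as in Proposition~\ref{six}. Since $\lambda$ is a norm from $\Q(\sqrt{d_1})$ and $\Q(\sqrt{d_2})$, we have $\on{rec}_v(\lambda)\in G_v\cap\ang c$ for all $v$. Thus $\on{rec}_v(\lambda)=1$ unless $c\in G_v$.

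The ramified primes are $3$, $7$ and $11$. The numbers $-11$, $-3$ and $-7$ are squares in $\Q_3$, $\Q_7$ and $\Q_{11}$ respectively, so $c\notin G_v$ at these primes. At the other places $G_v$ is cyclic. Hence, if $c\in G_v$, then $G_v=\ang c$ and $v$ splits completely in $E_0$. The condition on $-\lambda$ then gives $\on{rec}_v(\lambda)=\on{rec}_v(-1)$. This is $1$ for finite $v$, as $v$ is unramified, and is $c$ for $v=\infty$. We obtain $\prod_v\on{rec}_v(\lambda)=c$, contradicting the reciprocity law. So $\mathcal K(T)\neq0$, and Theorem~\ref{bm-thm} applies.
\end{proof}

\section{Finitely generated fields}\label{sec4}

Let $k$ be a global field of characteristic not $2$. The lattice $J$ in the next proof is a variant, with non-trivial stabilizers, of the lattice $N$ of \cite[\S3]{scavia}.

\begin{prop}\label{global}
Let $E/k$ be a Galois extension whose group $G$ is a finite abelian $2$-group. Let $f:G\to\Q/\Z$ be a function whose restriction to every $G_v$ is a homomorphism. If $\sum_vf(\on{rec}_v(-1))\neq0$, then $\mathcal K(T)\neq0$ for some $k$-torus $T$ split by $E$.
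\end{prop}

\begin{proof}
Let $A=\prod_HE^H$ and $X=\coprod_HG/H$, where $H$ runs over the distinct decomposition groups. The characters $f|_H$ define a class $f_A\in H^1(A,\Q/\Z)=H^2(k,\Z[X])$. Its two pullbacks to $A\otimes A$ coincide: on each factor of $E^H\otimes E^{H'}$, both equal $f|_{H\cap H'}$.

The map $\Z[X\times X]\to\Z[X]$, $(x,x')\mapsto x-x'$, has as image the kernel of the augmentation. Dualizing, we get an exact sequence of lattices
\[0\to J\to\Z[X\times X]\to\hat T\to0,\qquad J=\Z[X]/\Z,\]
which defines $T$ and corresponds to an exact sequence
\[1\to T\to R_{A\otimes A/k}\Gm\to R^1_{A/k}\Gm\to1.\]
The image $\bar f_A\in H^2(k,J)$ of $f_A$ maps to the difference of the two pullbacks in $H^2(k,\Z[X\times X])$, which is zero. So $\bar f_A$ is the boundary of some $\omega\in H^1(k,\hat T)$.

We first show that $\omega\cup(-1)\in\mathcal K(T)$. Every $b\in H^1(K,T)$ is the boundary of some $z\in A_K^\times$ of norm $1$, and $\omega\cup b=\pm\Cor_{A_K/K}(f_A\cup z)$. Write $A_K\otimes_KA_K=A_K\times B$, where the first factor is the diagonal. Let $\tau$ be the involution of $B$ exchanging the two copies of $A_K$, so that $B$ is a quadratic \'etale algebra over $B_0=B^\tau$. Let $f_B$ and $y$ be the pullbacks of $f_A$ and $z$ to $B$ from the first copy. The projection formula gives
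\begin{align*}
0&=\Cor_{A_K/K}(f_A\cup\{z,N_{A_K/K}z\})\\
&=\Cor_{A_K/K}(f_A\cup\{z,z\})+\Cor_{B/K}(f_B\cup\{y,\tau y\}).
\end{align*}
The class $f_B$ is $\tau$-invariant, so it descends to $B_0$, because $H^2(\Z/2,\Q/\Z)=0$. With $\nu=N_{B/B_0}y$, we have $\{y,\tau y\}=\{y,\nu\}-\{y,-1\}$. The norm of this element in $K_2(B_0)$ is $\{\nu,\nu\}-\{\nu,-1\}=0$. Hence the second summand above vanishes, and so does the first. As $\{z,z\}=\{z,-1\}$, this says that $(-1)\cup(\omega\cup b)=0$, and Lemma~\ref{formal}(a) applies.

Suppose that $\omega\cup(-1)=0$. Then $\bar f_A\cup(-1)=0$ in $H^2(k,J\otimes\Gm)$, so $f_A\cup(-1)\in\on{Br}(A)$ comes from some $\beta\in\on{Br}(k)$. Each place $v$ splits completely in the factor $E^{G_v}$ of $A$, so $\on{inv}_v(\beta)=f(\on{rec}_v(-1))$. The sum of these invariants is zero, contrary to the hypothesis.
\end{proof}

\begin{ex}\label{c4c2}
Let $k=\Q$ and $E=\Q(\zeta_5,\sqrt{-11})$, so that $G\simeq\Z/4\times\Z/2$. Let $f$ take the value $1/2$ at the complex conjugation $c$, and $0$ elsewhere. We have $c\notin G_5$ and $c\notin G_{11}$, since $\sqrt{-11}\in\Q_5$ and $\zeta_5\in\Q_{11}$. The other $G_v$ are cyclic, and $c$ is not a square in $G$, so $f$ is additive on every $G_v$. The sum in Proposition~\ref{global} is $f(c)=1/2$. Thus $\tors\neq0$ for some $\Q$-torus $T$ split by $E$.
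\end{ex}

\begin{lemma}\label{chebotarev}
For every $k$, there exist $E$ and $f$ satisfying the hypotheses of Proposition~\ref{global}.
\end{lemma}

\begin{proof}
Let $N\geq2$ be the number of roots of unity of $2$-power order in $k$, and let $(\ ,\ )_v$ be the Hilbert symbol of order $N$. Let $\Sigma$ be the set of archimedean and dyadic places. Choose $v_0\notin\Sigma$ with $\mu_{2N}\not\subset k_{v_0}$, and a uniformizer $\pi$ at $v_0$. Then $(\pi,\pi)_{v_0}=(\pi,-1)_{v_0}=-1$.

Let $k'/k$ be the class field of $k^\times U$, where
\[U=\prod_{v\in\Sigma\cup\{v_0\}}k_v^{\times N}\times\prod_{v\notin\Sigma\cup\{v_0\}}\mathcal O_v^\times,\]
and let $\gamma\in\on{Gal}(k'/k)$ be the image of $\pi^{-1}\in k_{v_0}^\times$. If $v\notin\Sigma\cup\{v_0\}$ has Frobenius $\gamma$, then there is an element $e\in k^\times$ which has valuation $1$ at $v$, lies in $\pi k_{v_0}^{\times N}$, is an $N$-th power at the places of $\Sigma$, and is a unit elsewhere.

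Choose successively three distinct such places $v_1,v_2,v_3$, with elements $e_1,e_2,e_3$, so that the $N$-th power residue symbols satisfy
\[\Big(\frac{e_1}{v_2}\Big)=1,\qquad\Big(\frac{e_2}{v_3}\Big)=1,\qquad\Big(\frac{e_1}{v_3}\Big)=-1.\]
Chebotarev's theorem allows this, because the ramification at $v_1$ and $v_2$ shows that $k'$, $k(e_1^{1/N})$ and $k(e_2^{1/N})$ are linearly disjoint. The symbol $(e_1,e_3)_v$ equals $-1$ at $v_0$ and $v_3$, and equals $1$ outside $\{v_0,v_1,v_3\}$. By reciprocity it is $1$ at $v_1$, so $e_3$ is an $N$-th power at $v_1$.

Let $E=k(e_1^{1/N},e_2^{1/N},e_3^{1/N})$, with $G=\mu_N^3$, and let $c=(-1,-1,-1)$. The group $G_{v_0}$ is the diagonal, and $\on{rec}_{v_0}(-1)=c$. At each of $v_1,v_2,v_3$ some $e_j$ is an $N$-th power, so $c\notin G_{v_i}$ for $i=1,2,3$. At the remaining places $G_v$ is cyclic and $\on{rec}_v(-1)=1$.

Fix an embedding $\mu_N\subset\Q/\Z$. Let $f(g)$ be the first coordinate of $g$ if $c\in\ang g$, and $0$ otherwise. Then $f$ is additive on cyclic subgroups and vanishes on subgroups not containing $c$. Finally, $\sum_vf(\on{rec}_v(-1))=f(c)=1/2$.
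\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-field}]
If $F$ is finite, then $H^1(F,T^\circ)=0$ by Lang's theorem. If $\on{char}F=2$, then $\tors=0$ by \cite[Corollary 5.5]{merk}.

In the remaining cases, $F$ is the function field of a smooth variety over a global field of characteristic not $2$. Choose a closed point with separable residue field $k$. Then some finite separable extension $F'$ of $F$ is the function field of a smooth $k$-variety with a $k$-point, and so embeds over $k$ in $k((t_1))\cdots((t_n))$. By Proposition~\ref{global} and Lemma~\ref{chebotarev}, there is a $k$-torus $T$ with $\mathcal K(T)\neq0$. Passing to a Laurent series field is injective on $H^1(-,T^\circ)$, so $\mathcal K(T_{F'})\neq0$. We conclude by Lemma~\ref{formal}(b) and Theorem~\ref{bm-thm}.
\end{proof}

\section{Reduction to equivariant cohomology}\label{sec5}

From now on, cohomology has coefficients in $\Z/2$ unless others are indicated. For a $G$-lattice $L$, set $L^\vee=\on{Hom}(L,\Z)$ and $\T_L=\on{Hom}(L,\R/\Z)$, so that $H^*_G(\T_L)=H^*(L^\vee\rtimes G)$. Call a class \emph{normalized} if it restricts to zero at the origin of $\T_L$.

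For a subgroup $H$ and $x\in(L/2)^H$, let $[x]\in H^1_H(\T_L)$ be the corresponding normalized class. By the Hochschild--Serre spectral sequence, we may identify $H^1(G,L/2)$ with the group of normalized classes in $H^2_G(\T_L)$ that vanish in $H^2(\T_L)=\ext^2(L/2)$.

Let $H\subset K$ have index $2$, let $\tau\in K\setminus H$, and let $t\in H^1(K)$ have kernel $H$. For a $K$-space $Z$, the Evens norm $N=N_H^K:H^1_H(Z)\to H^2_K(Z)$ is natural and satisfies
\begin{equation}\label{evens}
\begin{gathered}
\on{Res}N(\xi)=\xi\cdot\tau\xi,\qquad N(\on{Res}\zeta)=\zeta^2+t\zeta,\\
N(\xi+\eta)=N(\xi)+N(\eta)+\Cor_H^K(\xi\cdot\tau\eta);
\end{gathered}
\end{equation}
see \cite[Chapter 6]{evens}.

\begin{defin}
Let $C(G,L)\subseteq H^2_G(\T_L)$ be generated by the classes
\[\text{(I) }\ \Cor_H^G([x]\psi),\qquad\text{(II) }\ \Cor_H^G([x][y]),\qquad\text{(III) }\ \Cor_K^GN_H^K[x],\]
where $H\subseteq G$, $x,y\in L^H$, $\psi\in H^1(H)$, and in (III) $H$ has index $2$ in $K\subseteq G$. Let $D(G,L)$ be generated by the classes of type (I), and set
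\[\Psi(G,L)=\big(C(G,L)\cap H^1(G,L/2)\big)/D(G,L).\]
\end{defin}

Fix a resolution \eqref{cofl}, a permutation basis $\{e_i\}$ of $P$, and let $\delta:H^1(G,L/2)\to H^2(G,Q/2)$ be the connecting map.

\begin{lemma}\label{generators}
The group $C(G,L)$ is the image of the group of normalized classes in $H^2_G(\T_P)$, and $D(G,L)$ is the image of $H^1(G,P/2)$. Hence $\delta$ embeds $\Psi(G,L)$ in $H^2(G,Q/2)$.
\end{lemma}

\begin{proof}
Since the maps $P^H\to L^H$ are onto, we may assume that $L=P$. Shapiro's lemma gives $D(G,P)=H^1(G,P/2)$. The invariants of $\ext^2(P/2)$ are spanned by the orbit sums of the $e_i\wedge e_j$. Such a sum is the image of a class of type (II) if the stabilizer of $\{e_i,e_j\}$ fixes $e_i$, and of type (III) otherwise. So $C(G,P)$ contains all normalized classes.
\end{proof}

We will also use cochains. For a function $h:L^\vee\to\Z/2$ with $h(0)=0$, put $dh(v,v')=h(v+v')+h(v)+h(v')$. In the double complex $C^*(G,C^*(L^\vee))$, a normalized class of degree $2$ is represented by a pair $(b,\phi)$. Here $b\in(L\otimes L)/2$ is a bilinear form on $L^\vee$, and $g\mapsto\phi_g$ is a $1$-cocycle with values in such functions, with $d\phi_g=gb-b$. One may take for $b$ any lift of the image of the class in $\ext^2(L/2)$. The pairs $(0,\phi)$ give $H^1(G,L/2)$. These pairs describe equivariant central extensions of $L^\vee$, of the kind used by J.-L.~Brylinski and P.~Deligne \cite[\S3]{bd}.

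For a lattice, we identify $x\wedge y$ with the alternating tensor $x\otimes y-y\otimes x$. Let $\rho$ be the additive map from $\ext^2(P)$ to functions $P^\vee\to\Z/2$ given by $\rho(e_i\wedge e_j)=e_ie_j$ for $i\neq j$. It is $G$-equivariant, and $d\rho(w)=w$ modulo $2$.

\begin{lemma}\label{formula}
Let $b\in P\otimes P$ have zero image in $L\otimes L$ and $G$-invariant image in $\on{Sym}^2(P)$. Then $u_b(g)=\rho(gb-b)|_{L^\vee}$ is a cocycle with values in $L/2$, and $\Phi(G,L)$ is the set of all the classes $\delta(u_b)$. In particular, $\Phi(G,L)\subseteq\Psi(G,L)$.
\end{lemma}

\begin{proof}
The tensors $gb-b$ are alternating. The pair $(b,\rho(gb-b))$ on $P^\vee$ restricts to $(0,u_b)$ on $L^\vee$, so $u_b$ defines a class in $C(G,L)\cap H^1(G,L/2)$.

We have $b\in Q\otimes P+P\otimes Q$, so $b-w\in Q\otimes P$ for some $w\in\ext^2(P)$ with zero image in $L\otimes L$. The function $\rho(w)|_{L^\vee}$ is linear, so $u_b$ and $u_{b-w}$ are cohomologous. We may therefore restrict attention to $b\in Q\otimes P$. Then $c_g=gb-b$ is a cocycle with values in $\ext^2(Q)$. Every cocycle with values in $\ext^2(Q)$ has this form, because $H^1(G,Q\otimes P)=0$.

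It remains to show that $\alpha_Q(c)=\delta(u_b)$. Let $x*y$ denote the coordinatewise product in $P$. As in \cite[\S5]{scavia}, the map $\Gamma^2(Q)\to P/2$, $x\otimes y\mapsto x*y$, extends the inclusion of $Q/2$. It therefore induces a map $\kappa:\ext^2(Q)\to L/2$ with $\alpha_Q=\delta\circ\kappa_*$. For $x,y\in Q$ we have $xy=\rho(x\wedge y)+x*y$ as functions $P^\vee\to\Z/2$, and $xy$ vanishes on $L^\vee$. Hence $\kappa(c_g)=\rho(c_g)|_{L^\vee}=u_b(g)$.
\end{proof}

\begin{lemma}\label{reductions}
We have $\Psi(G,L)=0$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\Psi(G_2,L)=0$ for a $2$-Sylow subgroup $G_2$;
\item $\Psi(G/N,L)=0$ for a normal subgroup $N$ acting trivially on $L$;
\item $\Psi(G,L/L^G)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Restriction to $G_2$ is injective on $H^2(G,Q/2)$, and it maps $\Psi(G,L)$ into $\Psi(G_2,L)$ by Lemma~\ref{generators}.

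(b) Choose \eqref{cofl} inflated from $G/N$. By the proof of Lemma~\ref{generators}, $C(G,L)$ is the sum of $D(G,L)$ and the inflation of $C(G/N,L)$. So $\Psi(G/N,L)\to\Psi(G,L)$ is onto.

(c) The maps $L^H\to(L/L^G)^H$ are onto, hence so is $D(G,L)\to D(G,L/L^G)$. A class in $\Psi(G,L)$ thus has a representative which vanishes in $H^1(G,(L/L^G)/2)$. It then comes from $H^1(G,L^G/2)=L^G\otimes H^1(G)$, and lies in $D(G,L)$.
\end{proof}

\section{The quaternion group}\label{sec6}

Let $G=Q_8=\{\pm1,\pm i,\pm j,\pm k\}$ and $R=\{1,i,j,k\}$. Let $M$ have basis $a_1,a_2$ and $y_g$ for $g\in R$, and put $y_{-g}=-y_g$. Let $G$ act on $a_1$ and $a_2$ through two distinct non-trivial characters, and by $gy_h=y_{gh}$. The $y_g$ span the character lattice of Sala's torus \cite{sala}. Define
\[a=\tfrac12(a_1+a_2),\qquad x=\tfrac12\sum_{g\in R}y_g,\qquad L=M+\Z(a+x).\]

\begin{prop}\label{q8}
We have $\Phi(Q_8,L)\neq0$.
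\end{prop}

\begin{proof}
For $g\in G$, let $p_g=g(a+x)$ and $q_g=p_g-y_g$. Adding free summands to $P$, we may assume that its basis contains two free orbits $\{e_g\}$ and $\{e'_g\}$ mapping to $\{p_g\}$ and $\{q_g\}$. The tensor
\[b_0=\sum_{g\in R}(e_g\otimes e_{-g}-e'_g\otimes e'_{-g})\]
has invariant image in $\on{Sym}^2(P)$. Both $x$ and $x'=x-y_1$ are unit quaternions, so $\sum_{g\in R}gx\otimes gx=\sum_{g\in R}gx'\otimes gx'$. Since $p_{\pm g}=ga\pm gx$ and $q_{\pm g}=ga\pm gx'$, the image of $b_0$ in $L\otimes L$ is
\[\sum_{g\in R}y_g\wedge ga=\sum_{g\in R}y_g\wedge p_g-\frac12\sum_{g,h\in R}y_g\wedge y_{gh}=\sum_{g\in R}y_g\wedge p_g+\sum_{\{g,g'\}\subset R}\pm y_g\wedge y_{g'}.\]
The last sum has six terms; here we used that $h^2=-1$ for $h=i,j,k$.

Lift this element to $w\in\ext^2(P)$. Then Lemma~\ref{formula} applies to $b=b_0-w$. Up to a linear function, $\rho(w)|_{L^\vee}$ equals $\sum_{g\in R}y_gp_g+\sum_{\{g,g'\}\subset R}y_gy_{g'}$, and the second sum is $G$-invariant modulo $2$. For $\gamma\in G$, let $R_\gamma=\{g\in R:-g\in\gamma R\}$. Then $u_b$ is cohomologous to the cocycle
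\[u(\gamma)=\sum_{g\in R_\gamma}\big(p_gp_{-g}+q_gq_{-g}+y_g(p_g+p_{-g})\big)=\sum_{g\in R_\gamma}y_g^2=\sum_{g\in R_\gamma}y_g=x-\gamma x,\]
where the equalities are between functions $L^\vee\to\Z/2$. We must show that $u\notin D(G,L)$.

We claim that $D(G,L)=0$. Consider $\Cor_H^G([z]\psi)$ with $z\in L^H$. If $H\neq\{\pm1\}$, then $\psi$ extends to $G$, and the class vanishes by the projection formula, since $L^G=0$. If $H=\{\pm1\}$, then $z\in\Z a_1+\Z a_2$ is $G$-invariant modulo $2$. The class is then $[z]\Cor_H^G\psi$, which is zero because the transfer $G\to H$ is the trivial map $g\mapsto g^4$.

Suppose finally that $u$ is a coboundary. Then $x=\ell+2v$, with $\ell\in L$, $v\in L\otimes\Q$, and $\gamma v-v\in L$ for all $\gamma$. Taking $\gamma=-1$ shows that the $y$-coordinates of $2v$ are integers. Hence $\ell\notin M$, and the $a_1$-coordinate of $2v$ lies in $\frac12+\Z$. Take $\gamma$ with $\gamma a_1=-a_1$ and $\gamma a_2=a_2$. Then $\gamma v-v$ has $a_1$-coordinate in $\frac12+\Z$ and $a_2$-coordinate $0$. It does not lie in $L$, a contradiction.
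\end{proof}

\section{Proof of Theorem 1.3}\label{sec7}

\begin{lemma}\label{cyclic}
If $G$ is cyclic, then $\Psi(G,L)=0$.
\end{lemma}

\begin{proof}
By a theorem of S.~Endo and T.~Miyata (see \cite[Proposition 2]{cts}), a coflasque lattice for a cyclic group is a direct summand of a permutation lattice. Consequently there is an equivariant additive map $\theta$, from the symmetric tensors in $(Q\otimes Q)/2$ to functions $Q^\vee\to\Z/2$, with $d\theta=\on{id}$. Indeed, for a permutation lattice we can take
\[\theta(e_i\otimes e_j+e_j\otimes e_i)=e_ie_j\quad(i\neq j),\qquad\theta(e_i\otimes e_i)=\binom{e_i}2,\]
and the existence of $\theta$ passes to direct summands.

Let $\xi\in C(G,L)\cap H^1(G,L/2)$. By Lemma~\ref{generators}, it is the restriction of a pair $(b,\phi)$ on $P^\vee$. As $\xi$ vanishes in $\ext^2(L/2)$, we may take $b\in(Q\otimes P)/2$. The form $gb-b=d\phi_g$ is symmetric, so it lies in $(Q\otimes Q)/2$. Now $g\mapsto\phi_g-\theta(gb-b)$ is a cocycle with values in $P/2$, and it agrees with $\phi$ on $L^\vee$. Hence $\xi\in D(G,L)$.
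\end{proof}

The next proof uses the action of a dihedral group on the $2$-sphere. The same action underlies the finiteness of the global dimension of integral cohomological Mackey functors for these groups; see \cite{bsw}.

\begin{lemma}\label{detect}
Let $G$ be a dihedral $2$-group and $Q$ a coflasque $G$-lattice. A class in $H^2(G,Q/2)$ which vanishes on all cyclic subgroups is zero.
\end{lemma}

\begin{proof}
Embed $G$ in $\on{SO}(3)$ by $U\oplus\det U$, where $U$ is the standard real plane representation. The cochains of a sufficiently fine equivariant triangulation of $S^2$ form an exact sequence
\[0\to\Z/2\to C^0\to C^1\to C^2\to\Z/2\to0.\]
Here $C^1$ and $C^2$ are free over $(\Z/2)[G]$, and $C^0$ is a permutation module with cyclic stabilizers. The class of the sequence is the mod $2$ Euler class $w_1w_2$, where $w_i=w_i(U)$. Tensoring with $Q/2$, we see that a class vanishing on all cyclic subgroups has the form $w_1w_2m$, with $m$ in the Tate cohomology group $\hat H^{-1}(G,Q/2)$.

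Let $\beta$ be the Bockstein of $0\to Q/2\to Q/4\to Q/2\to0$. For a subgroup $H$, it vanishes on $\hat H^0(H,Q/2)$, as it factors through $H^1(H,Q)=0$. Applying this to $\chi m$ gives
\begin{equation}\label{bock}\chi^2m=\chi\,\beta(m)\qquad\text{for all }\chi\in H^1(H).\end{equation}
If $|G|=4$, then $U=\chi\oplus\chi'$ and $w_1w_2m=(\chi^2\chi'+\chi\chi'^2)m=2\chi\chi'\beta(m)=0$.

Suppose that $|G|\geq8$. Let $s_1,s_2$ be reflections of $U$ generating $G$, let $z$ be the central involution, and let $V_i=\ang{s_i,z}$. Write $U|_{V_i}=\chi_i\oplus\chi'_i$; both characters are non-trivial on $z$. The set $G/V_i$ is the orbit of the axis of $s_i$. On this set $s_i$ fixes exactly two perpendicular lines, and the other generator fixes none. Hence the transfer $G\to V_i$ sends $s_i$ to $s_i\cdot s_iz=z$ and the other generator to $1$. It follows that $w_1=\sum_i\Cor_{V_i}^G\chi_i$. By \eqref{bock} and the projection formula,
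\[w_1w_2m=\sum_i\Cor_{V_i}^G(\chi_i^2\chi_i'm)=\sum_i\Cor_{V_i}^G(\chi_i\chi'_i\beta(m))=\sum_i[G:V_i]\,w_2\beta(m)=0.\qedhere\]
\end{proof}

\begin{prop}\label{dihedral}
If the $2$-Sylow subgroups of $G$ are cyclic or dihedral, then $\Psi(G,L)=0$ for every $L$.
\end{prop}

\begin{proof}
By Lemma~\ref{reductions}(a) we may assume that $G$ is a $2$-group. The inclusion $\Psi(G,L)\subseteq H^2(G,Q/2)$ is compatible with restriction to subgroups, so Lemmas~\ref{cyclic} and \ref{detect} give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-group}]
If the $2$-Sylow subgroups are cyclic or dihedral, then $\tors=0$ by Proposition~\ref{dihedral}, Lemma~\ref{formula} and Theorem~\ref{merk-thm}(a).

Suppose that a $2$-Sylow subgroup $G_2$ is neither cyclic nor dihedral. We claim that it has a subgroup $H$ isomorphic to $(\Z/2)^3$, $\Z/4\times\Z/2$ or $Q_8$. Assume that it contains neither of the first two. Then every non-cyclic abelian subgroup is a self-centralizing Klein four-group. If one of them is normal, then $|G_2|\leq8$ and $G_2$ is dihedral, which is excluded. So all abelian normal subgroups are cyclic. By \cite[Theorem 5.4.10]{gor}, $G_2$ is then semidihedral or generalized quaternion, and it contains $Q_8$.

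In each of the three cases there is an $H$-lattice $L$ with $\Phi(H,L)\neq0$. For $Q_8$ this is Proposition~\ref{q8}, where $L$ is faithful. For the other two groups, apply Theorem~\ref{merk-thm}(a) to the tori of Theorem~\ref{thm-dim}(a) and Example~\ref{c4c2}; their character lattices are faithful by the first paragraph.

Let $V$ be a faithful rational representation of $G$, and $E=\Q(V)$. By Theorem~\ref{merk-thm}(b), the $E^H$-torus $T'$ with character lattice $L$ has torsion in $\on{CH}^2(BT')$. By Theorem~\ref{bm-thm} and Lemma~\ref{formal}(b), so does its Weil restriction to $E^G$, whose splitting group is $G$.
\end{proof}

\section{Proof of Theorem 1.2(b)}\label{sec8}

We regard the elements of $L$ as maps $\T_L\to\R/\Z$. Let a group $K$ act on $\R/\Z$ by signs, through a character $t\in H^1(K)$. The classes in $H^1_K(\R/\Z)$ dual to the fixed points $1/2$ and $0$ are the normalized generator $\zeta$ and $\zeta+t$. These points are distinct, so
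\begin{equation}\label{circle}\zeta^2=t\zeta.\end{equation}

\begin{lemma}\label{fiber}
Let $\sigma\in G$ be a central involution, and let $Z\subseteq\T_L$ be a $G$-stable subspace on which every element of $L^\sigma$ is constant. Then $C(G,L)$ restricts to zero in $H^2_G(Z)$.
\end{lemma}

\begin{proof}
Consider a generator attached to a subgroup $H$, and let $x\in L^H$. If $\sigma\in H$, then $x$ is constant on $Z$, so $[x]|_Z=0$ and the generator vanishes on $Z$.

Suppose that $\sigma\notin H$, and let $H'=H\times\ang\sigma$. The map $x+\sigma x$ is constant on $Z$. Subtracting a half of this constant from $x$, we get an $H$-invariant map $Z\to\R/\Z$ on which $\sigma$ acts by $-1$. Thus $[x]|_Z$ extends to a class $\zeta\in H^1_{H'}(Z)$ satisfying \eqref{circle}, where $t$ has kernel $H$.

On $Z$, the generators of types (I) and (II) are therefore corestrictions from $H$ of classes that extend to $H'$, so they vanish. In type (III), if $\sigma\notin K$, then $N_H^K[x]$ extends to the class $N_{H'}^{K\times\ang\sigma}(\zeta)$, and its corestriction vanishes as well. If $\sigma\in K$, then $K=H'$ and $N_H^K[x]=\zeta^2+t\zeta=0$.
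\end{proof}

\begin{lemma}\label{gysin}
Let $a\in L$ be primitive, with $\Z a$ stable under $G$. If $\xi\in H^1(G,L/2)\subseteq H^2_G(\T_L)$ vanishes on $Z_1=a^{-1}(1/2)$, then $\xi\in D(G,L)$.
\end{lemma}

\begin{proof}
Let $\chi\in H^1(G)$ be the character of $\Z a$, and let $\iota$ be the inclusion of the subtorus $Z_0=a^{-1}(0)$. The complement of $Z_0$ deformation retracts equivariantly onto $Z_1$, along a $G$-stable line transverse to $Z_0$. By the Gysin sequence, $\xi=\iota_*\psi$ for some $\psi\in H^1_G(Z_0)$. The non-equivariant map $\iota_*:H^1(Z_0)\to H^2(\T_L)$ is injective, so $\psi$ vanishes in $H^1(Z_0)$. As $Z_0$ is connected, $\psi\in H^1(G)$. Hence
\[\xi=\iota_*(1)\psi=([a]+\chi)\psi.\]
Restricting to the origin gives $\chi\psi=0$, so $\xi=[a]\psi$. If $\chi=0$, this is of type (I). Otherwise, let $H=\on{Ker}\chi$. The relation $\chi\psi=0$ means that $\psi=\Cor_H^G\psi'$ for some $\psi'\in H^1(H)$, and then $\xi=\Cor_H^G([a]\psi')$ is of type (I).
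\end{proof}

\begin{prop}\label{rankone}
If $G$ has a central involution $\sigma$ with $\on{rank}L^\sigma\leq1$, then $\Psi(G,L)=0$.
\end{prop}

\begin{proof}
If $L^\sigma=0$, apply Lemma~\ref{fiber} to $Z=\T_L$. If $L^\sigma=\Z a$, apply it to $Z=a^{-1}(1/2)$ and use Lemma~\ref{gysin}.
\end{proof}

\begin{prop}\label{reflection}
Let $G$ be a $2$-group with $L^G=0$, and let $r\in G$ be a central involution acting on $L$ as a reflection. If $\Psi(G,L^r)=0$, then $\Psi(G,L)=0$.
\end{prop}

\begin{proof}
Let $C'$ be the sum of $D(G,L)$ and the image of $C(G,L^r)$. Since $\ext^2(L^r/2)\to\ext^2(L/2)$ is injective, it suffices to show that $C(G,L)=C'$.

Let $b$ generate the $(-1)$-eigenlattice of $r$, let $\chi$ be the character of $\Z b$, and let $G_0=\on{Ker}\chi$, so that $G=G_0\times\ang r$. Define $m:L\to\Z$ by $x-rx=m(x)b$; then $m(b)=2$.

Consider the generators attached to a subgroup $H$. They lie in $C'$ if $L^H\subseteq L^r$. Otherwise $H\subseteq G_0$, and $L^H=(L^r)^H\oplus\Z x$, where either $x=b$ or $m(x)=1$. We have $[x]^2=0$ in $H^2_H(\T_L)$, and for $y\in(L^r)^H$,
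\[\Cor_H^{H\times\ang r}([x][y])=[x+rx][y].\]
Hence all classes of type (II) lie in $C'$. By \eqref{evens}, it remains to treat $n=\Cor_K^GN_H^K[x]$.

Suppose that $x=b$. By \eqref{evens} and \eqref{circle}, $N_H^K[b]=[b](\chi+t)$. If $K\not\subseteq G_0$, then $t=\chi|_K$ and $n=0$. If $K\subseteq G_0$, then $b\in L^K$ and $n$ is of type (I).

Suppose that $m(x)=1$. Then $H\neq G_0$, for otherwise $x+rx\in L^G=0$ and $b=2x$ would not be primitive. We can thus find a subgroup $K_0\subseteq G_0$ containing $H$ with index $2$, such that $K\subseteq K':=K_0\times\ang r$. Indeed, any $K_0$ will do if $r\in K$, and otherwise we take the projection of $K$ to $G_0$. Let $V=K'/H=\ang{\tau,r}$, where $\tau$ generates $K_0/H$, and put
\[L_1=\Z[V]/\big((1-\tau)(1-r)\big).\]
This is a lattice of rank $3$, and there is a $K'$-map $L_1\to L$ sending its generator $x_1$ to $x$. Let $b_1=(1-r)x_1$ and $a_1=(1+\tau r)x_1$. Then $a_1$ is primitive and $V$-invariant, and $L_1^{\tau r}=\Z a_1$.

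Let $n_1=\Cor_{K/H}^VN_1^{K/H}[x_1]$. Modulo $2$, the three involutions of $V$ add to $x_1$ the invariant elements $b_1$, $a_1$ and $a_1+b_1$. Thus, for two distinct elements $p,q$ of this list, the image of $n_1$ in $\ext^2(L_1/2)$ is
\[x_1\wedge(x_1+p)+(x_1+q)\wedge(x_1+q+p)=q\wedge p=a_1\wedge b_1.\]
So $n_1-[a_1][b_1]\in H^1(V,L_1/2)$. Both $n_1$ and $[a_1]$ vanish on $a_1^{-1}(1/2)$, the former by Lemma~\ref{fiber} with $\sigma=\tau r$. Lemma~\ref{gysin} gives $n_1-[a_1][b_1]\in D(V,L_1)$. Let $a\in L^{K'}$ be the image of $a_1$. Pulling back to $H^2_{K'}(\T_L)$ and corestricting, we find that, modulo $D(G,L)$,
\[n\equiv\Cor_{K'}^G([a][b])=\Big[\sum_{g\in G/K'}ga\Big][b].\]
This is zero because $L^G=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dim}(b)]
By Theorem~\ref{merk-thm}(a) and Lemma~\ref{formula}, it suffices to show that $\Psi(G,L)=0$ for every finite group $G$ and every $G$-lattice $L$ of rank $n\leq5$. We use induction on $n$, the case $n=0$ being trivial. By Lemma~\ref{reductions}, we may assume that $G$ is a $2$-group acting faithfully and that $L^G=0$. By Propositions~\ref{dihedral} and \ref{rankone}, we may also assume that $G$ is neither cyclic nor dihedral, and that
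\begin{equation}\label{two}\on{rank}L^\sigma\geq2\quad\text{for every central involution }\sigma\in G.\end{equation}

Decompose $L\otimes\Q$ into irreducible summands. Their dimensions are $1$, $2$ or $4$, and on each of them some element of $G$ acts as $-1$. On a summand of dimension $2$, the image of $G$ is cyclic of order $4$ or dihedral of order $8$; so all squares act as $\pm1$, and some square acts as $-1$. A non-trivial element of $G$ acting as $\pm1$ on every summand is a central involution.

If there is a summand of dimension $4$, an element acting on it as $-1$ contradicts \eqref{two}. If there are two summands of dimension $2$, some product of squares acts as $-1$ on both, which again contradicts \eqref{two}.

Suppose that all summands are lines. By \eqref{two}, every $g\in G$ has trace at least $4-n$. If $n=5$, the elements of determinant $1$, which make up at least half of $G$, even have trace at least $1$. Since the identity has trace $n$, in all cases the sum of the traces is positive. This contradicts $L^G=0$.

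So $L\otimes\Q$ is the sum of an irreducible plane $W$ and at most three lines. Let $z$ be a square acting as $-1$ on $W$; it acts trivially on the lines. As $G$ is neither cyclic nor dihedral, some $r\neq1$ acts trivially on $W$, and $r$ is a central involution. By \eqref{two} applied to $rz$, the element $r$ acts trivially on at least two of the lines. Hence $r$ is a reflection. By induction $\Psi(G,L^r)=0$, and Proposition~\ref{reflection} gives $\Psi(G,L)=0$.
\end{proof}

\end{document}
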